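# Acyclic coloring of graphs below the local lemma bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdős asked how large the acyclic chromatic number of a graph with maximum degree $\Delta$ can be. In 1991, Alon, McDiarmid and Reed placed the answer between $\Omega(\Delta^{4/3}/(\log\Delta)^{1/3})$ and $O(\Delta^{4/3})$. Later work, up to the entropy compression argument of Gonçalves, Montassier and Pinlou, lowered the constant in the upper bound.

We lower its order of magnitude. Every graph with large maximum degree $\Delta$ has an acyclic coloring with at most $\Delta^{4/3}/(\log\Delta)^{1/50}$ colors. The answer to Erdős's question is therefore $\Delta^{4/3}/(\log\Delta)^{\Theta(1)}$.

## 1 Introduction

Many bounds on chromatic parameters of bounded degree graphs come from the Lovász Local Lemma. Its algorithmic proof by Moser and Tardos [15] led to the entropy compression method, for which Gonçalves, Montassier and Pinlou [8] gave a general framework. This method typically improves the constant given by the local lemma and keeps the order of magnitude.

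Logarithmic savings are known under sparsity assumptions. They hold for triangle-free graphs [11], for graphs with sparse neighborhoods [1] and, by a recent preprint, for graphs with a forbidden clique [18]. They also hold for hypergraphs with small codegrees [6, 13], which Chuet [4] applied to frugal colorings. For proper and frugal colorings, some assumption of this kind is necessary. We prove that for acyclic colorings a power of $\log\Delta$ can be saved in every graph.

Section 2 states the result and reduces it to finding a suitable partial coloring. Section 3 describes a randomized algorithm for that task, and Section 4 analyzes it. The probabilistic tools are gathered in Appendix A.

## 2 Acyclic coloring of graphs

A proper vertex coloring is *acyclic* if every cycle receives at least three colors. The least number of colors in such a coloring of $G$ is denoted by $\chi_a(G)$. The notion is due to Grünbaum [9].

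Let $a(\Delta)$ be the largest value of $\chi_a(G)$ over graphs with maximum degree $\Delta$. Erdős asked for the growth of $a(\Delta)$, and Alon, McDiarmid and Reed [2] proved
$$\Omega\left(\frac{\Delta^{4/3}}{(\log\Delta)^{1/3}}\right)\le a(\Delta)\le\lceil 50\Delta^{4/3}\rceil .$$
The leading constant was reduced to $6.59$ in [17], to $2.835$ in [19], and to $3/2$ in [8]. To our knowledge, $\frac32\Delta^{4/3}+O(\Delta)$ is the best published bound; see [5] for an account. We show that $\Delta^{4/3}$ is not the true order.

**Theorem 1.** *For all sufficiently large $\Delta$, every graph $G$ with maximum degree at most $\Delta$ satisfies*
$$\chi_a(G)\le\frac{\Delta^{4/3}}{(\log\Delta)^{1/50}} .$$
*Consequently $a(\Delta)=\Delta^{4/3}/(\log\Delta)^{\Theta(1)}$.*

### 2.1 Notation

Throughout, $\Delta$ is large and all asymptotic notation is uniform in $G$. The three main parameters are
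$$s=\lfloor(\log\Delta)^{1/15}\rfloor,\qquad k=\lceil\Delta^{4/3}(\log\Delta)^{-1/46}\rceil,\qquad d=10\Delta^2/k .$$
The algorithm also uses
$$\Lambda=2^{s^5},\quad K=\Lambda^s,\quad \gamma=K^{-10},\quad m=K^{15},\quad R=s^2,\quad T=RK^{100},\quad L=s^7,$$
$$q=\frac1{sTd},\quad h=\frac1{qk},\quad \pi=s^3h,\quad \tau_r=\frac{T^{1-3r}}q,\quad H=\exp(s^{29/2}).$$
The number $K$ exceeds every fixed power of $2^s$ and of $\log\Delta$. Moreover,
$$k\le d^2=o(sk),\qquad \frac{hd}T=o(s^2),\qquad T^{O(s)}\le H=\Delta^{o(1)},\qquad \tau_r=\Delta^{2/3-o(1)}\ \ (1\le r\le s+1).$$

For a pair $b=\{u,v\}$ of vertices, let $N(b)=N(u,v)=N(u)\cap N(v)$. Following [2], we call $b$ *special* if $|N(b)|>d$. We call it *ordinary* if $u$ and $v$ are non-adjacent and $\Delta^{0.66}\le|N(b)|\le d$. A vertex lies in at most $k/10$ special pairs and at most $\Delta^{1.34}$ ordinary pairs.

The *test sets* are the sets $A=N(v)$, for which we put $\|A\|=\Delta$, and the sets $A=N(b)$ with $b$ not special, for which we put $\|A\|=d$.

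A path or cycle is *bicolored* if its vertices are colored and any two at distance two along it have the same color. A *6-path* has six vertices. As in [8], we exclude long bicolored cycles by excluding bicolored 6-paths.

### 2.2 Reduction to a partial coloring

**Theorem 2.** *There is a constant $C$ with the following property. Every graph $G$ with maximum degree at most $\Delta$ has a vertex set $U$ and an acyclic $k$-coloring of $G-U$ in which no special pair is monochromatic and, for every vertex $z$ of $G$:*

1. *$|U\cap N(z)|\le C\Delta/s$, and $|U\cap N(b)|\le Cd/s$ for every non-special pair $b\ni z$;*
2. *$N(z)$ contains at most $2d$ monochromatic pairs;*
3. *for each color $c$, we have $\sum_y|N(z,y)|\le H^2d$, where $y\ne z$ ranges over the vertices of color $c$ with $\{z,y\}$ not special.*

**Proof of Theorem 1.** Color the vertices of $U$ independently and uniformly with $\kappa=C'k$ new colors, where $C'$ is a large integer constant. Consider four types of bad events, and fix $x\in U$.

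- Two vertices of $U$ get the same color although they are adjacent, form a special pair, or lie in $N(b)$ for a monochromatic pair $b$ of $G-U$. The probability is $\kappa^{-1}$, and $x$ is in at most $\Delta+k/10+2Cd^2/s=O(k)$ such events.
- A 4-cycle in $U$ with no special diagonal is bicolored. The probability is $\kappa^{-2}$, and $x$ is in at most $(C\Delta/s)^2d=O(k^2)$ such events.
- A 6-path alternating between $U$ and one color class of $G-U$ is bicolored. The probability is $\kappa^{-2}$. By properties 2 and 3, $x$ is in $O(\Delta H^4d^2)=O(k^2)$ such events.
- A 6-path in $U$ is bicolored. The probability is $\kappa^{-4}$, and $x$ is in at most $3\Delta^5=O(k^4)$ such events.

The events involving $x$ have total probability at most $1/24$, and each event involves at most six vertices. By the local lemma they can all be avoided. This gives an acyclic coloring of $G$ with $O(k)=o(\Delta^{4/3}/(\log\Delta)^{1/50})$ colors. $\square$

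## 3 The algorithm

With only $k$ colors, a typical color may close several bicolored 4-cycles at a new vertex. We allow the vertex to take that color if each of these cycles is destroyed by discarding an earlier vertex. Discards are decided beforehand by random *tokens*, so that one discard serves many new vertices.

The danger is that two vertices served by the same token close a bicolored 4-cycle together. The main kind of token is a colored vertex $z$, which breaks the monochromatic pairs in $N(z)$. The vertices that use $z$ are not adjacent to it. Hence $z$ could not lie opposite one user on a 4-cycle passing through another user on the way. We let each user copy the color of a vertex $y$ drawn, roughly, from the posterior law of $z$ given the earlier users. Then $y$ inherits the non-adjacencies of $z$. Colors that this rule would offer to too many vertices are handled by a second kind of token.

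Several ingredients have precedents. Weights with a prescribed mean go back to Johansson [11]. The use of a hidden common non-neighbor is a form of dependent random choice [7]. Posterior resampling is used in the proof of the spread lemma in [16], and our extraction of blocks resembles the spread approximations of [12].

### 3.1 Classes and rounds

Each vertex independently draws a uniform *class* in $[T]$ and a uniform *step* in $[m]$. Vertices are ordered by class, then by step, then by a fixed order that also settles all arbitrary choices below.

The classes are split into $R$ *rounds* of $T/R$ consecutive classes, and a partial coloring $\psi$ is built round by round. A vertex is *old* if it was colored in a previous round. The classes of one round are treated independently, and each sees only the old colors. The set $U$ is defined at the very end.

We now describe the treatment of one class $X$. Let $X_t$ be the set of its vertices with step $t$.

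### 3.2 Obstacles

An *old pair* is an ordinary pair of old vertices with the same color. An *obstacle* of $x\in X$ is a couple $(b,y)$ such that $b$ is an old pair, $y$ is old, $\{x,y\}$ is ordinary, and $x,y\in N(b)$. Its color is $\psi(y)$.

**Twins.** Say that $x$ *links* $z$ to the color $c$ if $x$ has obstacles $(b,z)$ and $(b,y)$ with $\psi(y)=c$. Let $\mathrm{Tw}(z)$ be the set of colors linked to $z$ by at least $\Delta^{1.3}$ vertices of $X$.

Call $x$ *exceptional* for $z$ if more than $\Delta^{0.6}$ colors of $\mathrm{Tw}(z)$ occur on old neighbors of $x$. Put $\mathrm{Tw}_x(z)=\emptyset$ in that case, and $\mathrm{Tw}_x(z)=\mathrm{Tw}(z)$ otherwise. For an obstacle $(b,y)$ of $x$, let
$$Z_x(b,y)=\{z:\ (b,z)\text{ is an obstacle of }x\text{ and }\psi(y)\in\mathrm{Tw}_x(z)\}.$$
We call $(b,y)$ a *twin obstacle* if $|Z_x(b,y)|\ge\tau_{s+1}$.

**Blocks.** A color is *sparse* for $x$ if at most $s$ obstacles of $x$ have that color. Take the non-twin obstacles of $x$ with sparse colors, and perform stages $r=s,s-1,\dots,1$. At stage $r$, while the remaining obstacles contain a product $\sigma\times Y$ with $|\sigma|=r$ and $|Y|\ge\tau_r$, remove such a product. It is called a *block* $B$ of $x$, and we write $r_B=r$ and $Y_B=Y$.

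Suppose that $B_1,\dots,B_j$, with $j\ge2$, are distinct blocks whose sets $Y_{B_i}$ have a common vertex. Their sets $\sigma$ are then disjoint, and $r=\sum r_{B_i}\le s$. All these blocks were removed after stage $r$, so
$$|Y_{B_1}\cap\dots\cap Y_{B_j}|<\tau_r. \tag{1}$$

**Demands.** A sparse color $c$ has two kinds of *demands*: the couples $(B,y)$ with $y\in Y_B$ and $\psi(y)=c$, and the twin obstacles $(b,y)$ of color $c$. Either kind is said to be *at* $y$. There are at most $s$ demands of color $c$.

A color $c$ is *admissible* for $x$ if:

- it is sparse;
- each of its obstacles is a twin obstacle or lies in a block;
- the sum of $|N(x,y)|$ over the old vertices $y$ of color $c$ is at most $d/2$.

Let $k_x$ be the number of admissible colors.

### 3.3 Tokens and options

The class $X$ has its own tokens, which are *present* independently of each other.

- Each old vertex $z$ is a *global token*, present with probability $q$. It is *attached* to every old pair $b$ with $z\in N(b)$.
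- For each old pair $b$, old $z\in N(b)$, $t\in[m]$ and $\ell\in[L]$, there is a *local token* $(b,z,t,\ell)$. It is present with probability $q\gamma^{2\ell}$ and is attached to $b$.

Let $p(F)$ be the probability that all tokens of a set $F$ are present. The tokens attached to $b$ have total probability at most $2q|N(b)|$.

An *option* $\alpha$ of $x\in X_t$ consists of an admissible color $c$, a *level* $\ell\in[L]$, and an answer to each demand of $c$:

- a demand $(B,y)$ is answered by a global token $z\in Y_B$ with $c\notin\mathrm{Tw}_x(z)$, these global tokens being distinct;
- a twin obstacle $(b,y)$ is answered by a local token $(b,z,t,\ell)$ with $z\in Z_x(b,y)$.

Let $E(\alpha)$ be the set of tokens of $\alpha$, and put
$$u(\alpha)=\frac1{k_xL}\prod_{(B,y)}\frac1{|Y_B|}\prod_{(b,y)}\frac1{|Z_x(b,y)|},$$
where the products run over the demands of $c$. The options of one color have total $u$-weight at most $1/k_x$.

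A vertex lies in $Y_B$ for at most $s$ blocks $B$ of $x$. This gives the following observation.

> $(*)$ Given $x$ and a token $e$, there are at most $s$ old pairs $b$ whose sets $N(b)$ cover all the vertices at which $e$ can answer a demand of $x$.

### 3.4 Views and marks

A *view* of $x$ is a triple $Q=(x,B,z)$, where $B$ is a block of $x$ and $z\in Y_B$. Its token is $z$. An option *uses $Q$ at $y$* if it answers $(B,y)$ by $z$. Each token belongs to at most $s$ views of $x$. Let
$$S_B=\{v\in X\cap N(x):\ |N(v)\cap Y_B|\ge K^{-3}|Y_B|\}.$$
We require
$$k_x\ge k/2\qquad\text{and}\qquad \pi|S_B\cap X_t|\le\gamma\quad\text{for all }B,t. \tag{2}$$
A vertex that violates (2) is given no options and no views.

At each step $t$ before the step of $x$, the view $Q$ will receive a *mark* $\xi_t$, which is a vertex or a blank. For $y\in Y_B$, let $P_y$ be the following law for the sequence $\xi$. Its terms are independent, $\xi_t$ equals each vertex of $(S_B\cap X_t)\setminus N(y)$ with probability $\pi$, and $\xi_t$ is blank otherwise. The algorithm will give the marks of $Q$ the law $P_z$.

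Let $\bar P$ be the average of $P_y$ over $y\in Y_B$. For the marks $\xi$ of $Q$, define
$$f_Q(y)=\begin{cases}P_y(\xi)/\bar P(\xi)&\text{if this ratio is at most }\Lambda,\\0&\text{otherwise.}\end{cases}$$
Then $\sum_{y\in Y_B}f_Q(y)\le|Y_B|$. Also, $f_Q(y)=0$ whenever $y$ is adjacent to a mark of $Q$.

Let $f(\alpha)$ be the product of $f_Q(y)$ over the $(Q,y)$ such that $\alpha$ uses $Q$ at $y$. Thus $f(\alpha)\le K$.

### 3.5 Coloring a class

First the global tokens are revealed. Then, for $t=1,\dots,m$, four operations are performed. The *history* at step $t$ is everything revealed before that step.

**Weighting.** Let $\alpha$ be an option of $x\in X_t$ with $j$ global tokens. Put $w(\alpha)=u(\alpha)f(\alpha)q^{-j}$ if they are all present, and $w(\alpha)=0$ otherwise.

**Trimming.** Put $\bar w(\alpha)=0$ if either of the following holds, and $\bar w(\alpha)=w(\alpha)$ otherwise:

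- some view used by $\alpha$ is used by options of total $w$-weight more than $s^2h$;
- two global tokens of $\alpha$ occur together in options of $x$ of total $w$-weight more than $\gamma h$.

The options of $x$ containing a given global token now have total $\bar w$-weight at most $s\cdot s^2h=\pi$.

**Choosing.** Reveal the local tokens of step $t$. If $J$ is the set of local tokens of $\alpha$, put $\hat w(\alpha)=\bar w(\alpha)/p(J)$ when they are all present, and $\hat w(\alpha)=0$ otherwise. Let $W$ be the total $\hat w$-weight of the options of $x$.

If some color has $\hat w$-weight more than $H/k$, then $x$ *aborts* and chooses nothing. Otherwise $x$ chooses $\alpha$ with probability $\hat w(\alpha)/\max(1,W)$, and nothing with the remaining probability. These choices are independent for different $x\in X_t$.

**Marking.** Let $Q=(x,B,z)$ be a view of a vertex with a later step. Let $\mathcal M(Q,t)$ be the set of options of vertices of $S_B\cap X_t$ that contain the global token $z$. By (2), its $\bar w$-weight is at most $\gamma$. For a non-empty set $J$ of local tokens, put
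$$I_Q(J)=\frac1{p(J)}\sum_{\beta\in\mathcal M(Q,t),\ J\subseteq E(\beta)}\bar w(\beta).$$
For $\beta\in\mathcal M(Q,t)$, take the maximum of $I_Q(J)$ over such sets $J\subseteq E(\beta)$, or $0$ if there is none. Call $\beta$ *weak* for $Q$ if this maximum is at most $\gamma$, *strong* if it exceeds $1/\gamma$, and *medium* otherwise.

If some vertex has chosen a weak option, the first such vertex is the mark of $Q$. Given the history, this selects each $v$ with some probability $\pi_v\le\pi$. It never selects a neighbor of $z$, because a vertex using the token $z$ forms an ordinary pair with $z$.

If no weak option was chosen, draw an independent *dummy* mark. It equals each $v\in(S_B\cap X_t)\setminus N(z)$ with probability $(\pi-\pi_v)/(1-\sum_{v'}\pi_{v'})$, and is blank otherwise. These probabilities sum to at most $\gamma$. Given the history, the mark now has exactly the law prescribed by $P_z$.

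After step $m$, two vertices of $X$ *clash* if their chosen options have the same color and a common token. Each vertex that chose an option and is in no clash receives the color of that option. The other vertices stay uncolored.

### 3.6 The discarded vertices

After the last round, a vertex $x$ is put in $U$ if one of the following occurs.

- **Event N** (no color): $x$ is uncolored.
- **Event O** (overload): the sum of $|N(x,y)|$ over the earlier vertices $y$ of the same color exceeds $d$.
- **Event C** (cycle): $x$ is the last vertex of a bicolored 4-cycle that has two ordinary diagonals and contains another vertex of the round of $x$.
- **Event B** (broken pair): for some class, $x$ is the later vertex of an old pair to which a present token is attached.
- **Event M** (minor conflict): $x$ lies in a monochromatic edge, in a bicolored 6-path, or in a bicolored 4-cycle with no special diagonal and with a diagonal $b$ satisfying $|N(b)|<\Delta^{0.66}$.

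**Lemma 3.** *The restriction of $\psi$ to $G-U$ is acyclic and has no monochromatic special pair.*

**Proof.** Event O excludes monochromatic special pairs. By Event M, the coloring is proper, and a bicolored cycle can only be a 4-cycle $xvyv'$ with two ordinary diagonals. Let $x$ be its last vertex. By Event C, the other three were old when $x$ was colored, so $(\{v,v'\},y)$ was an obstacle of $x$. The option chosen by $x$ therefore contains a present token attached to $\{v,v'\}$. By Event B, $v$ or $v'$ is in $U$, a contradiction. $\square$

Section 4 proves the following.

**Lemma 4.** *If $G$ has at most $\exp(K^{20})$ vertices, then with probability at least $1-\exp(-K^{90})$, properties 1–3 of Theorem 2 hold at every vertex.*

We pass to arbitrary graphs by an argument familiar from distributed computing [3].

**Proof of Theorem 2.** All random variables can be drawn in advance, independently at each vertex. In particular, $z$ draws the local tokens $(b,z,t,\ell)$ for every class and every pair $b\subseteq N(z)$.

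Each operation inspects a ball of bounded radius. As the classes of a round run in parallel, there are $O(Rm)$ successive operations. So whether properties 1–3 hold at $z$ is determined by the ball of radius $K^{17}$ around $z$, and the answer is unchanged if the algorithm is run on the subgraph induced by that ball.

The ball has at most $\exp(K^{18})$ vertices, so by Lemma 4 the properties fail at $z$ with probability at most $\exp(-K^{90})$. This event shares variables with at most $\exp(K^{19})$ others. The local lemma and Lemma 3 complete the proof. $\square$

## 4 Algorithm analysis

In this section $G$ has at most $\exp(K^{20})$ vertices. We reveal the partition into classes and steps, and then the classes one at a time.

### 4.1 Crude estimates

The partition is *balanced* if each test set $A$ has at most $2\|A\|/(Tm)$ vertices in each step of each class. A partial coloring is *regular* if the following hold.

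- **(G1)** No color occurs more than $H$ times in a neighborhood.
- **(G2)** For all test sets $A,A'$, at most $H^3\|A\|\|A'\|/k$ couples $(v,v')\in A\times A'$ with $v\ne v'$ are monochromatic.
- **(G3)** For each vertex $z$ and color $c$, at most $\Delta^{1.01}$ vertices form an ordinary pair with $z$ and have a neighbor of color $c$.

By the *chosen colors* we mean the colors of all chosen options, including those lost in clashes.

**Lemma 5.** *With probability at least $1-\exp(-K^{95})$, the partition is balanced, the chosen colors are regular and satisfy property 3, and Event M occurs at no more than $\|A\|/s$ vertices of any test set $A$.*

**Proof.** Balance follows from Hoeffding's inequality. By the abort rule, a vertex chooses a given color with probability at most $H/k$, whatever the earlier choices. So Lemma 11 applies to the set of chosen couples (vertex, color), with all weights equal to $H/k$. Its parameters are bounded as follows.

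| Objects counted | $\mu$ | $\nu$ |
|---|---|---|
| vertices in (G1) | $1$ | $1$ |
| couples in (G2) | $H^2\Vert A\Vert\Vert A'\Vert/k$ | $2$ |
| edges $xy$ with $\{x,z\}$ ordinary and $y$ of color $c$ | $\Delta^{2.34}H/k$ | $\Delta$ |
| paths counted in property 3 | $\Delta^2H/k$ | $d$ |
| monochromatic edges meeting $A$ | $\Vert A\Vert\Delta H^2/k$ | $1$ |
| bicolored 6-paths meeting $A$ | $3\Vert A\Vert\Delta^5H^6/k^4$ | $\Delta^{1/3+o(1)}$ |
| 4-cycles of Event M meeting $A$ | $2\Vert A\Vert\Delta^{2.66}H^4/k^2$ | $\Delta^{o(1)}$ |

Only the last two rows need comment. Fix $j\ge1$ vertices of a 6-path and their colors. The completions contribute $O((\Delta H/k)^{6-j})$, with an extra factor $k$ if one color is still free. In the latter case $j\le3$.

At most $2\Delta^{2.66}$ of the relevant 4-cycles pass through a vertex. Fixing two opposite vertices and their color contributes at most $d^2H^2/k$. Fixing any other non-empty set contributes $O(1)$.

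Each required bound thus fails with probability at most $e^{-T}$, and a union bound finishes the proof. $\square$

Until Section 4.5, fix a class $X$ and condition on the partition and the earlier classes. We assume that this past is *good*: the partition is balanced, the colors chosen so far are regular, and so far

- **(G4)** for every round, each neighborhood contains at most $2d/R$ pairs that are monochromatic under $\psi$ and have their later vertex in that round.

In particular, each neighborhood contains at most $2d$ monochromatic pairs.

### 4.2 Counting options

**Lemma 6.** *Every $x\in X$ satisfies (2). For each token $e$ and color $c$, at most $\Delta^{1.3}$ vertices of $X$ have an option of color $c$ containing $e$.*

**Proof.** The vertex $x$ has at most $2d^2=o(sk)$ obstacles, so $o(k)$ colors are not sparse. At most $2d\tau_1=o(k)$ obstacles remain after the extraction of blocks. At most $2\Delta^2/d=k/5$ colors violate the last condition of admissibility. Hence $k_x\ge k/2$.

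Counting edges between $S_B\cap X_t$ and $Y_B$ and using balance gives $|S_B\cap X_t|\le2K^3d/(Tm)$. This implies the second part of (2).

A local token attached to $b$ can only be used by the at most $d$ vertices of $N(b)$. Now let $e=z$ be global. A vertex $x$ with an option as in the statement links $z$ to $c$, and $c\notin\mathrm{Tw}_x(z)$. If $c\notin\mathrm{Tw}(z)$, there are fewer than $\Delta^{1.3}$ such vertices.

If $c\in\mathrm{Tw}(z)$, they are all exceptional for $z$. There are at most $2d^3$ triples $(b,x,y)$ with $b$ an old pair and $x,y,z\in N(b)$. So $|\mathrm{Tw}(z)|\le2d^3\Delta^{-1.3}=\Delta^{0.7+o(1)}$. By (G3), at most $|\mathrm{Tw}(z)|\Delta^{1.01-0.6}\le\Delta^{1.3}$ exceptional vertices form an ordinary pair with $z$. $\square$

For a set $F$ of tokens, write $u_F(\alpha)=u(\alpha)/p(E(\alpha)\cap F)$.

Given all tokens and all earlier choices, an option $\alpha$ is chosen with probability at most $Ku(\alpha)/p(E(\alpha))$, and only if its tokens are present. Therefore, for options of distinct vertices of $X$,
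$$\Pr[\alpha_1,\dots,\alpha_j\text{ are chosen}]\le\prod_{i=1}^jKu_{F_i}(\alpha_i),\qquad F_i=\bigcup_{i'<i}E(\alpha_{i'}). \tag{3}$$

**Lemma 7.** *Fix $x\in X$ and a set $F$ of tokens.*

*(a) If at most $T$ tokens of $F$ are attached to each old pair in $N(x)$, then the options of $x$ with a given color have $u_F$-weight at most $H/(Kk)$.*

*(b) If $|F|\le2s$, the options of $x$ meeting $F$ have $u_F$-weight at most $\Delta^{-2/3+o(1)}$.*

*(c) Suppose that $F$ consists of at most $2s$ global tokens. The options of $x$ with exactly one token in $F$ have $u_F$-weight $O(s^2h)$. Those with at least two have $u_F$-weight $O(s^4h/T)$.*

**Proof.** (a) In the definition of $u$, each demand has at least $\tau_{s+1}$ equally weighted candidates. They are attached to a common old pair, so at most $T$ lie in $F$. The weight is thus at most
$$\frac2k\left(1+\frac{T}{q\gamma^{2L}\tau_{s+1}}\right)^s=\frac{\exp(O(s^{14}))}k\le\frac H{Kk}.$$

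(b) By $(*)$, these options have at most $2s^2d$ colors. Apply (a).

(c) At most $2s^2$ views of $x$ have their token in $F$, and the options using one view have $u$-weight at most $2/k$. This gives the first bound.

Now fix $j\ge2$ of these views, with distinct tokens and with blocks $B_1,\dots,B_j$. An option using them all answers distinct demands $(B_i,y_i)$ of one color. If such an option exists, then $r=\sum r_{B_i}\le s$.

By (1), fewer than $\tau_r$ of the possible tuples $(y_1,\dots,y_j)$ are constant. By (G2), the non-constant tuples have at most $sH^3d^2/k$ colors, and each color accounts for at most $s^s$ tuples. So there are at most $2\tau_r$ tuples in all.

Since $q\tau_r=T^{1-j}\prod_i q\tau_{r_{B_i}}$, the options that meet $F$ exactly through these views have $u_F$-weight at most
$$\frac2k\cdot\frac{2\tau_r}{\prod_iq|Y_{B_i}|}\le4hT^{1-j}.$$
Summing over at most $(2s^2)^j$ sets of views and over $j\ge2$ gives the second bound. $\square$

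### 4.3 Most vertices choose an option

**Lemma 8.** *Let $x\in X$.*

*(a) Let $Q,Q'$ be views of $x$, possibly equal. Given the history at an earlier step $t$, the probability that two distinct vertices choose options weak for $Q$ and for $Q'$, respectively, is at most $2^{s+1}\gamma^2$.*

*(b) Take at most $2s$ views of $x$ with distinct tokens. Given the global tokens, the joint law of their marks is within total variation distance $K^{-4}$ of the product of their laws $P_z$.*

**Proof.** (a) Let $\beta\in\mathcal M(Q,t)$ and $\beta'\in\mathcal M(Q',t)$ be options of distinct vertices, and let $J$ be their set of common local tokens. Both are chosen with probability at most $\bar w(\beta)\bar w(\beta')/p(J)$.

Fix $\beta$ and $J$. The sum of $\bar w(\beta')/p(J)$ over the weak $\beta'$ is at most $\gamma$. This follows from (2) if $J$ is empty, and from the definition of weakness otherwise. Now sum over $J$ and $\beta$.

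(b) Given the history, we bound the probability that two of the views both get a non-blank mark at step $t$.

- A dummy mark is involved with probability at most $2\gamma^2$.
- Two distinct vertices supply the marks with probability at most $2^{s+1}\gamma^2$, by (a).
- One vertex supplies both only if its option contains both tokens. By trimming, this has probability at most $|S_B\cap X_t|\gamma h\le\gamma^2$.

Hence two or more marks are non-blank with probability $O(s^22^s\gamma^2)$, and the same holds under the product law. The two laws have the same marginals. An outcome with exactly one non-blank mark has probability $\pi$ minus the probability that this mark occurs together with another. So the two laws for step $t$ are at distance $O(s^22^s\gamma^2)$.

Coupling step by step gives total distance $O(ms^22^s\gamma^2)\le K^{-4}$. $\square$

**Lemma 9.** *For each $x\in X$, the options of a given color have expected $w$-weight at most $3/k$. In particular, $x$ chooses that color with probability at most $3/k$. The probability that $x$ chooses nothing is $O(1/s)$.*

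**Proof.** *First moment.* For a block $B$ and $y,z\in Y_B$, let $g_B(y,z)$ be the expectation of $f_{(x,B,z)}(y)$ under $P_z$. Averaging over $z$ turns $P_z$ into $\bar P$, so
$$\frac1{|Y_B|}\sum_{z\in Y_B}g_B(y,z)=1-\delta_B(y),\qquad \delta_B(y)=P_y\{\xi:P_y(\xi)>\Lambda\bar P(\xi)\}. \tag{4}$$
Define $P_*$ like $P_y$, but without excluding $N(y)$. Pointwise,
$$P_y/P_*\le\exp\bigl(2\pi|N(x,y)\cap X|\bigr)\le\exp(4\pi d/T)=\exp(o(s^5))\le\Lambda^{1/2}.$$
So each event in (4) lies in $\{\bar P<\Lambda^{-1/2}P_*\}$, whose $\bar P$-probability is at most $\Lambda^{-1/2}$. The average of $\delta_B$ over $Y_B$ is therefore at most $\Lambda^{-1/2}$.

Let $g(\alpha)\le K$ be the product of $g_B(y,z)$ over the answers of $\alpha$ by global tokens. By (4), $\sum_\alpha u(\alpha)g(\alpha)\le1$. By Lemma 8(b), $\mathbb E\,w(\alpha)=u(\alpha)(g(\alpha)\pm K^{-3})$.

The global tokens of an option must be distinct and satisfy $c\notin\mathrm{Tw}_x(z)$. As blocks contain no twin obstacle, this excludes a proportion at most $s^2/\tau_s+s\tau_{s+1}/\tau_s\le K^{-4}$ of the tuples of candidates. An admissible color thus has expected $w$-weight
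$$\frac1{k_x}\Bigl(\prod_{(B,y)}(1-\delta_B(y))\pm2K^{-3}\Bigr)\le\frac3k .$$
Let $W_0$ be the value that $W$ would have without trimming. Since $\sum_B|Y_B|\le sk$, summing over colors gives $\mathbb E\,W_0\ge1-O(s\Lambda^{-1/2})$.

*Second moment.* By Lemma 8(b), couples of options with no common token contribute at most $1+K^{-2}$ to $\mathbb E\,W_0^2$. Any other couple contributes at most $K^2u(\alpha)u_{E(\alpha)}(\beta)$. By Lemma 7(b), these terms sum to at most $\Delta^{-2/3+o(1)}$. Hence $\mathbb E(W_0-1)^2=O(s\Lambda^{-1/2})$.

*Loss from trimming.* By Lemma 7(c), the sum of $\mathbb E\,w(\alpha)w(\beta)$ over couples sharing at least two global tokens is $O(K^2s^4h/T)$. The second trimming rule therefore removes expected weight $O(K^2s^4/(\gamma T))$.

Let $w(Q)$ be the weight of the options using $Q$. The first rule removes weight at most $\sum_Qw(Q)^2/(s^2h)$. Couples sharing at least two global tokens contribute $O(K^2s^5h/T)$ to $\mathbb E\sum_Qw(Q)^2$.

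For the remaining couples, fix $\alpha$ and a view $Q=(x,B,z)$ that it uses. Let $\beta$ range over the options that use $Q$ and share no other global token with $\alpha$. By Lemma 8(b), we may treat the views of $\alpha$ and $\beta$ as independent, with an error of at most $K^{-2}$ in the expectation of $f(\alpha)f(\beta)$.

Condition on the marks of the views of $\alpha$, and average the other answers of $\beta$ using (4). This gives
$$\sum_\beta u(\beta)\,\mathbb E f(\beta)\le\sum_{y\in Y_B}\frac{f_Q(y)}{k_x|Y_B|}\le\frac2k .$$
Also $\sum_\beta u(\beta)\le2/k$, and the common token contributes a factor $1/q$. So
$$\sum_\beta\mathbb E\,w(\alpha)w(\beta)\le2h\,u(\alpha)\bigl(g(\alpha)+K^{-2}\bigr).$$
Summing over $\alpha$ and $Q$ yields $\mathbb E\sum_Qw(Q)^2=O(sh)$. Altogether, $\mathbb E(W_0-W)=O(1/s)$.

*Aborting.* By Lemma 7(a), $x$ aborts only if some old pair in $N(x)$ has more than $T$ present tokens attached. This has probability at most $\Delta^2/T!$.

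Thus $x$ chooses nothing with probability at most $\Delta^2/T!+\mathbb E|1-W_0|+\mathbb E(W_0-W)=O(1/s)$. $\square$

### 4.4 Bounding the bad events

Say that $x\in X$ *fails* if the colors chosen before $x$ are regular and one of Events N, O, C occurs at $x$. This is decided once the class $X$ has been revealed.

**Lemma 10.** *Each $x\in X$ fails with probability $O(1/s)$.*

**Proof.** **Event N.** By (3), Lemma 6 and Lemma 7(a), $x$ is in a clash with probability at most $Ks\Delta^{1.3}H/k=o(1/s)$. Lemma 9 covers the case where $x$ chooses nothing.

**Event O.** Old vertices contribute at most $d/2$ to the sum. By (3), two vertices of $X$ choose the same color without clashing with probability at most $2K^2/k$. By Lemma 9 and balance, the expected contribution of the current round is at most
$$\frac3k\cdot\frac{2\Delta^2}R+\frac{2K^2}k\cdot\frac{2\Delta^2}T=O(d/R).$$
By Markov's inequality, Event O has probability $O(1/R)$.

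**Event C.** Let $xvyv'$ be the cycle, and let $\alpha$ be the option chosen by $x$. Equally colored vertices of $X$ have no common token, since they do not clash. We distinguish six cases.

*Case 1: none of $v,v',y$ is in $X$.* One of them is in an earlier class of the current round. By (G4) and balance, the past confines the color of $x$ to a set of size at most $(2d/R)d+2d(2d/R)$. By Lemma 9, the probability is $O(d^2/(kR))=O(1/s)$.

*Case 2: some of $v,v',y$ are in $X$, and their options share no token with $\alpha$.* Apply (3) to those of $v,v',y,x$ that lie in $X$, in this order.

Suppose first that $v$ or $v'$ is in $X$. Summing over these two vertices and their options gives at most $(2\Delta/T)\Delta(2K^2/k)\le K^2d/T$. There are at most $d$ choices of $y$. If $y\in X$, its options contribute a factor at most $2K$, by Lemma 7(b). The options of $x$ contribute at most $2K/k$.

If only $y$ is in $X$, the bound is $2d(2d/T)(2K^2/k)$. The total for this case is $O(K^4s/T)$.

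In all remaining cases we may name the vertices so that $v\in X$ chose an option $\beta$ sharing a token $e$ with $\alpha$. In $\alpha$, this token answers a demand at some old vertex $y_0$, which has the same color as $y$.

*Case 3: for some such $v$, $e$ and $y_0$, either $y_0\ne y$ or $e$ is local.* Condition on the choices made before $x$, whose colors we may assume regular. By (G2) there are at most $H^3d$ possible couples $(v,v')$, each with at most $s$ tokens $e$.

Suppose $y_0\ne y$. By $(*)$, $y_0$ lies in one of $s$ known sets $N(b)$, while $y\in N(v,v')$. By (G2), their common color has at most $sH^3d^2/k$ possible values.

Suppose $y_0=y$ and $e=(b,z,t,\ell)$. Then $\psi(y)\in\mathrm{Tw}(z)$, and $y$ is an old neighbor of $v$. Since $v$ uses $e$, it is not exceptional for $z$. So the color has at most $\Delta^{0.6}$ possible values.

Altogether, the color of $x$ lies in a known set of size at most $\Delta^{1.27}$. This has probability at most $\Delta^{1.27}H/k=o(1/s)$.

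From now on, $\alpha$ shares only global tokens with the options of $v$ and $v'$. Moreover, $\alpha$ uses at $y$ a view $Q=(x,B,z)$ with $z\in E(\beta)$.

*Case 4: $v'\in X$.* By (3) and Lemma 7(c), the probability is at most
$$(2\Delta/T)^2\cdot(2K^2/k)\cdot K\cdot O(s^2h)=O(K^3s^4/T).$$

In the last two cases $v'\notin X$. The color of $\beta$ then belongs to the set $\mathcal C$ of at most $\Delta$ colors occurring on neighbors of $x$ in earlier classes.

*Case 5: $v\notin S_B$.* The possible couples $(v,\beta)$ have total $u$-weight at most $(2\Delta/T)(2\Delta/k)\le d/T$. Fix one, and let $F$ be its set of global tokens.

There are at most $s^2$ choices of $Q$. For each, $y$ lies in $Y_B\cap N(v)$, which has fewer than $K^{-3}|Y_B|$ elements. So the relevant options $\alpha$ with exactly one token in $F$ have $u_F$-weight at most $2s^2K^{-3}h$. The others have $u_F$-weight $O(s^4h/T)$, by Lemma 7(c).

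By (3), the probability is $O(K^2(d/T)s^2K^{-3}h)=O(s^4/K)$.

*Case 6: $v\in S_B$.* Let $t$ be the step of $v$. Suppose first that $t$ is also the step of $x$. Given the history, $\alpha$ and $\beta$ are both chosen with probability at most $\bar w(\alpha)\bar w(\beta)$, as they share no local token. By (2), for each view of $\alpha$ the possible $\beta$ have $\bar w$-weight at most $\gamma$. By Lemma 9, the probability is at most $3s\gamma$.

Now suppose that $t$ is earlier, so $\beta\in\mathcal M(Q,t)$. Since $f_Q(y)>0$ and $v$ is adjacent to $y$, the vertex $v$ is not a mark of $Q$. Hence $Q$ is *spoiled*, meaning that at some step $t$ before that of $x$, one of the following was chosen from $\mathcal M(Q,t)$:

- two weak options;
- a strong option;
- a medium option with color in $\mathcal C$.

The spoiled views are known before the step of $x$. By trimming, $x$ then uses any given view with probability at most $s^2h$. It remains to bound the expected number of spoiled views.

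Given the history, two weak options are chosen with probability at most $2^{s+1}\gamma^2$, by Lemma 8(a). A strong option can be chosen only if some $J$ with $I_Q(J)>1/\gamma$ is present. Since $\sum_Jp(J)I_Q(J)\le2^s\gamma$, this has probability at most $2^s\gamma^2$.

The expected number of views of $x$ whose token is present is at most $qsk=s/h$. So the first two causes spoil $O(s2^sm\gamma^2/h)$ views in expectation.

For the third cause, raise the level of an option by one. This leaves $\bar w$ unchanged and multiplies each corresponding $I_Q(J)$ by $\gamma^{-2|J|}\ge\gamma^{-2}$. Hence, among $L$ options that differ only in their level, at most one is medium for a given view. The global tokens of an option belong to at most $s^2$ views of $x$. By Lemma 9, the expected number of views spoiled in this way is at most
$$\frac{s^2}L\cdot\frac{2\Delta}T\cdot\frac{3|\mathcal C|}k\le\frac{s^2d}{LT}.$$
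So $x$ uses a spoiled view with probability at most
$$O(s^32^sm\gamma^2)+\frac{s^4hd}{LT}=O(1/s).$$
Each of the six cases has probability $O(1/s)$, which proves the lemma. $\square$

### 4.5 Concentration

**Proof of Lemma 4.** Each variable below is associated with one class. We set it to zero if the past of that class is not good.

*Monochromatic pairs.* Fix a vertex $z$. Let $D_X$ count the monochromatic pairs of $N(z)$ whose later vertex is in $X$. By Lemma 9 and (3), its conditional expectation is at most
$$\frac{2\Delta}T\cdot\frac{3\Delta}k+\left(\frac{2\Delta}T\right)^2\frac{2K^2}k\le\frac dT .$$

For the upper tail, apply Lemma 11 to the set of present tokens and chosen options. Give a token its probability as weight, and give an option $\alpha$ the weight $Ku(\alpha)/p(E(\alpha))$. Each pair counted by $D_X$ is witnessed by one of the following:

- an option with its tokens, counted once for each vertex of $N(z)$ in an earlier class with the same color;
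- two equally colored options with disjoint token sets, together with these tokens.

Here $\mu\le Kd/T$. To bound $\nu$, fix a non-empty subset $J$ of a witness, and let $F$ be the set of tokens in $J$. Each option $\alpha\notin J$, together with its tokens outside $J$, has weight $Ku_F(\alpha)$.

Once one option is fixed, the completions have total weight at most $H+\Delta H/k\le2H$, by (G1) and Lemma 7(a). If $J$ contains no option, some option of the witness meets $F$. By Lemma 7(b), the choices for that option have total weight at most $\Delta K\Delta^{-2/3+o(1)}$. Hence $\nu\le\Delta^{1/3+o(1)}$.

It follows that $D_X\le K^2d/T$ except with probability $e^{-T}$. Apply the Azuma–Hoeffding inequality to the variables $\min(D_X,K^2d/T)$ over the $T/R$ classes of a round. Their sum exceeds $2d/R$ with probability at most $\exp(-2K^{96})$.

*Failures.* A class has at most $2\|A\|/T$ vertices in a test set $A$. By Lemma 10 and the Azuma–Hoeffding inequality, $A$ contains $O(\|A\|/s)$ failing vertices except with probability $\exp(-K^{100}/2)$.

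*Broken pairs.* Fix a class and a test set $A$. Count the couples $(e,b)$ in which $e$ is a present token attached to an old pair $b$, the later vertex of $b$ is in $A$, and Event O does not occur at that vertex.

Apply Lemma 11 with $r=1$. Since Event O does not occur, $\mu\le2qd\|A\|=2\|A\|/(sT)$. By (G2), $\nu\le H^3\|A\|\Delta/k$. So the count is $O(\|A\|/(sT))$ except with probability $e^{-T}$. Over all classes it is $O(\|A\|/s)$.

With probability at least $1-\exp(-K^{90})$, all these estimates and those of Lemma 5 hold together. Induction over the classes then shows that (G4) always holds, so every past is good. Property 2 follows from (G4), and property 3 from Lemma 5. A vertex of $U$ either fails, or is subject to Event M, or is counted among the broken pairs above. This gives property 1. $\square$

## 5 Conclusion

Theorem 1 and the lower bound of [2] give
$$\Omega\left(\frac{\Delta^{4/3}}{(\log\Delta)^{1/3}}\right)\le a(\Delta)\le\frac{\Delta^{4/3}}{(\log\Delta)^{1/50}} .$$
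We have not determined the exponent of the logarithm. The value $1/50$ is not optimized, but we do not expect a better choice of parameters to reach $1/3$. Handling $s$ obstacles per color multiplies the color weights by up to $\exp(O(s^{14}))$, and this factor must stay below a small power of $\Delta$. The exponent $1/3$ would correspond to a factor $\exp(O(s))$.

The proof of Theorem 1 colors $U$ from a separate palette, so it does not directly extend to list colorings.

## A Probabilistic tools

We use two standard results; see [14].

**Local lemma.** Consider finitely many events determined by independent random variables. Suppose that each has probability at most $1/8$, and that the events sharing a variable with any given one have total probability at most $1/4$. Then with positive probability none occurs.

**Azuma–Hoeffding inequality.** Let $D_1,\dots,D_n\in[0,a]$ be an adapted sequence whose conditional expectations are at most $\mu$. Then for $\lambda>0$,
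$$\Pr\Bigl[\sum D_i>n\mu+\lambda\Bigr]\le\exp\bigl(-2\lambda^2/(na^2)\bigr).$$

The last tool is a standard moment estimate in the style of [10].

**Lemma 11.** *Let $\mathcal R$ be a random subset of a finite set whose elements have weights $\rho_e\ge0$. Write $\rho(F)=\prod_{e\in F}\rho_e$, and suppose that $\Pr[F\subseteq\mathcal R]\le\rho(F)$ for every $F$. Let $\mathcal F$ be a finite family, with repetitions allowed, of non-empty sets of size at most $r$. Put*
$$\mu=\sum_{F\in\mathcal F}\rho(F),\qquad \nu=\max_{J\ne\emptyset}\ \sum_{F\in\mathcal F,\ F\supseteq J}\rho(F\setminus J).$$
*Then the number $D$ of members of $\mathcal F$ contained in $\mathcal R$ satisfies*
$$\Pr\bigl[D>3(\mu+(rT)^r\nu)\bigr]\le e^{-T}.$$

**Proof.** We have $\mathbb E\,D^T\le\sum\rho(F_1\cup\dots\cup F_T)$, summed over $T$-tuples of members of $\mathcal F$. Classify $F_i$ by its intersection with $F_1\cup\dots\cup F_{i-1}$. The empty intersection contributes at most $\mu$. Each of the at most $(rT)^r$ others contributes at most $\nu$. Hence $\mathbb E\,D^T\le(\mu+(rT)^r\nu)^T$, and Markov's inequality gives the result. $\square$
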